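\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\vf}{\varphi}
\newcommand{\tH}{\tilde H}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

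\title{\bf Antisymmetric invariant function algebras\\
on arbitrary compact homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $M=G/H$ be a homogeneous space of a compact Lie group. Gichev
proved that, for commutative $M$, a closed invariant subalgebra of
$C(M)$ is antisymmetric exactly when the invariant probability
measure is multiplicative on it. We find all spaces for which this
is true. For connected $G$, the condition is that $H$ lie in only
finitely many maximal closed subgroups of $G$. We also give a
criterion of antisymmetry that is valid on every $M$. It involves a
multiplicative measure and point derivations, and an example on
$\mathrm U(2)$ shows that supports of multiplicative measures alone
do not suffice. Finally, every invariant algebra that is not
self-conjugate has analytic discs in its maximal ideal space.
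\end{abstract}

\section{Introduction}
Let $M=G/H$ be a homogeneous space of a compact Lie group $G$, with
base point $o=eH$ and invariant probability measure $\mu$. An {\it
invariant function algebra} on $M$ is a uniformly closed unital
subalgebra $A\subseteq C(M)$ that is stable under $G$. It is {\it
antisymmetric} if its only real elements are the constants, and
{\it self-conjugate} if $\bar A=A$. If $\mu$ is multiplicative on
$A$, then real functions in $A$ have zero variance, so $A$ is
antisymmetric. The converse is a property of the space:
\begin{itemize}
\item[(C)] $\mu$ is multiplicative on every antisymmetric invariant
function algebra on $M$.
\end{itemize}
It is known in the following cases:
\begin{itemize}
\item[1)] $H$ has finite index in its normalizer. Here all
invariant algebras are self-conjugate, by the work of Latypov
\cite{La} and Gichev and Latypov \cite{GL}, which extends theorems
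of Gangolli \cite{Ga} and Wolf \cite{Wo}.
\item[2)] $M$ is a compact group with the two-sided action (see
\cite{GiP} and the references there).
\item[3)] $M$ is {\it commutative}, that is, $C(M)$ is multiplicity
free. This is the main theorem of Gichev's paper \cite{Gi}.
\end{itemize}
Property (C) fails for certain orbits of $\mathrm{SU}(2)$ in
$\mathfrak{sl}_2(\bbC)$; see the example of Latypov quoted in
\cite[Section~3]{Gi}. Finitely generated invariant algebras
correspond to affine $G^\bbC$-varieties with a marked point in a
dense orbit, and Arzhantsev's survey \cite{Ar} expresses their
antisymmetry as the absence of certain equivariant maps. We do not
assume finite generation.

In this paper we determine all spaces with property (C)
(Theorem~\ref{range}). The proof rests on a form of Gichev's
theorem that holds on every $M$: after a complex right translation,
any invariant algebra has multiplicative invariant measures on its
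maximal sets of antisymmetry (Theorem~\ref{twist}). The translation
is unnecessary for all algebras on $M$ if and only if there are at
most countably many closed subgroups between $H$ and $G$
(Theorem~\ref{hered}).

One may then ask for a criterion with no hypothesis on $M$. The
natural guess is that $A$ is antisymmetric if and only if {\it
some} multiplicative measure has full support. We prove this for
algebras without nontrivial invariant ideals (Theorem~\ref{full}),
which include the examples on $\mathrm{SU}(2)$. In general it is
false: on $\mathrm U(2)$ there is an antisymmetric invariant algebra
each of whose multiplicative measures lives on a circle
(Proposition~\ref{example}). Point derivations account for the
difference. Taking them into account, we obtain a necessary and
sufficient condition of antisymmetry for every invariant algebra on
every $M$ (Theorem~\ref{general}). It yields the maximal sets of
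antisymmetry in at most $\dim M$ steps.

It is observed in \cite{Gi} that all known nontrivial antisymmetric
invariant algebras have analytic structure in their maximal ideal
spaces. For finitely generated algebras, analytic strips were
constructed in \cite{GL}. We prove that they exist for every
invariant algebra that is not self-conjugate
(Corollary~\ref{discs}). The same argument extends the
Hilbert--Mumford criterion of \cite{GiP} from commutative spaces to
all spaces.

For connected groups, the description of the spaces with property
(C) takes the following form. A {\it maximal subgroup} is a maximal
element among the proper closed subgroups.
\begin{theorem}\label{main}
Let $G$ be a compact connected Lie group and $H$ a closed subgroup.
Then $G/H$ has property {\rm(C)} if and only if $H$ is contained in
only finitely many maximal subgroups of $G$.
\end{theorem}
\begin{corollary}\label{circle}
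Let $G$ be connected, with simple Lie algebra of rank at least $2$,
and let $H$ be a circle in a maximal torus such that distinct roots
have distinct restrictions to $\frh$. Then $G/H$ has property
{\rm(C)}, although it is not commutative and carries nontrivial
antisymmetric invariant algebras. The Aloff--Wallach space
$\mathrm{SU}(3)/\{\mathrm{diag}(t^p,t^q,t^r):t\in\bbT\}$, where
$p+q+r=0$ and $(p,q,r)\ne0$, has property {\rm(C)} if and only if
$p,q,r$ are distinct and nonzero.
\end{corollary}
Elsewhere $G$ need not be connected. Our main tools are Luna's
slice theorem \cite{Lu1} and the Kempf--Ness theorem \cite{KN}. The
convexity argument of Section~\ref{spectra} is in the spirit of
\cite{GL} and of Heinzner's orbit convexity \cite{He}.

\section{Auxiliary material}
Let $\cM_A$ be the maximal ideal space of $A$. The {\it
multiplicative measures} are the probability measures on $M$ that
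represent points of $\cM_A$. A {\it set of antisymmetry} is a set
$F\subseteq M$ such that each $f\in A$ that is real on $F$ is
constant on $F$. We use two facts from \cite[Lemma~1 and
Proposition~1]{Gi}, which do not require commutativity. First, the
support of a multiplicative measure is a set of antisymmetry.
Second, there is a closed subgroup $\tH\supseteq H$ such that the
maximal sets of antisymmetry are the fibres of $M\to G/\tH$, and
$A\cap\bar A=C(G/\tH)$. Thus, for closed subgroups $Q\supseteq H$,
\begin{equation}\label{tildeH}
C(G/Q)\subseteq A\quad\Longleftrightarrow\quad Q\supseteq\tH,
\end{equation}
and $A$ is antisymmetric if and only if $\tH=G$.

Let $\cO$ be the algebra of regular functions on the reductive group
$G^\bbC$. We identify it with the algebra of $G$-finite functions on
$G$. For $g,c\in G^\bbC$ put
\[
\tau_gf(x)=f(g^{-1}x),\qquad R_cf(x)=f(xc).
\]
The word ``invariant'' refers to $\tau$, and all subalgebras contain
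the constants. The algebra of right $L$-invariant functions in $\cO$
is denoted by $\cO^L$. For a closed subgroup $K\subseteq G$ we have
$\cO^K=\cO^{K^\bbC}$, and
\[
E_Kf(g)=\int_Kf(gk)\,dk
\]
is a projection of $\cO$ onto $\cO^K$. If $L\subseteq G^\bbC$ is
reductive, then $G^\bbC/L$ is an affine variety with coordinate ring
$\cO^L$. In this case $\cO^L\subseteq\cO^{L'}$ if and only if
$L'\subseteq L$. By analytic continuation from $G$, each $R_c$
preserves the Haar integral, which we also denote by $\mu$.
Moreover, $R_c\cO^L=\cO^{cLc^{-1}}$.

The isotypic components of $\cO$ are finite dimensional. By the
Peter--Weyl theorem, the map $A\mapsto\cA=A\cap\cO$ is a bijection
from the invariant function algebras on $M$ to the invariant
subalgebras of $\cO^H$, and $\cA$ is dense in $A$. We keep this
notation throughout. Averaging over $G$ shows that $\mu$ annihilates
every proper invariant ideal of $\cA$. Hence $\cA$ has a largest
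proper invariant ideal. If this ideal is zero, we call $\cA$ {\it
simple}. This is equivalent to the absence of nonzero proper
invariant ideals in $A$. The algebras $\cO^L$ with reductive $L$ are
simple.

Let $Z$ be the identity component of the centralizer of $H$ in $G$.
Its Lie algebra $\frz$ consists of the $H$-fixed vectors of $\frg$.
The space $\cS=G\backslash G^\bbC$ is a simply connected symmetric
space of nonpositive curvature. The group $G^\bbC$ acts on it on the
right by isometries, and its geodesics are the curves $t\mapsto
G\exp(it\xi)g$ with $\xi\in\frg$. By Cartan's theorem, a compact
group that preserves a nonempty closed convex subset of $\cS$ has a
fixed point in that subset. Uniqueness of the polar decomposition
$G^\bbC=G\exp(i\frg)$ shows that, for $h\in G$ and $\xi\in\frg$,
\begin{equation}\label{polar}
\exp(i\xi)\,h\exp(-i\xi)\in G\quad\Longrightarrow\quad\Ad(h)\xi=\xi.
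\end{equation}

\begin{lemma}\label{mostow}
{\rm(a)} Every reductive subgroup $L\subseteq G^\bbC$ containing $H$
has the form $cK^\bbC c^{-1}$, where $K\supseteq H$ is a closed
subgroup of $G$ and $c\in\exp(i\frz)$.

{\rm(b)} Let $K,Q\subseteq G$ be closed subgroups of the same
dimension, $\xi\in\frg$, and $c=\exp(i\xi)$. If $cK^\bbC
c^{-1}\subseteq Q^\bbC$, then $\exp(\bbR\xi)$ normalizes $K$.
\end{lemma}
\begin{proof}
(a) Take a maximal compact subgroup $U$ of $L$ containing $H$. It
fixes a point $Gc^{-1}\in\cS$ with $c\in\exp(i\frg)$. Then
$K=c^{-1}Uc$ lies in $G$, and $c\in\exp(i\frz)$ by (\ref{polar}).

(b) The group $cK^\bbC c^{-1}$ is a union of components of $Q^\bbC$.
It is therefore stable under the antiholomorphic involution that
fixes $G$. This involution sends $c$ to $c^{-1}$, so $c^2$
normalizes $K^\bbC$. A regular function restricts to $\exp(it\xi)$
as a finite sum $\sum a_je^{b_jt}$ with real $b_j$. If this sum
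vanishes at all even integers, it vanishes identically. Hence the
normalizer of $K^\bbC$, being algebraic, contains $\exp(\bbC\xi)$.
It remains to note that $K=K^\bbC\cap G$.
\end{proof}

The next two lemmas are standard.
\begin{lemma}\label{finite}
The conjugates of a closed subgroup $K\subseteq G$ that contain $H$
form finitely many $Z$-conjugacy classes.
\end{lemma}
\begin{proof}
They are the stable subgroups of the points of the compact manifold
$(G/K)^H$. Averaging over $H$ shows that $\frz$ maps onto each of
its tangent spaces. So the $Z$-orbits in it are open, and there are
finitely many.
\end{proof}

\begin{lemma}\label{induce}
Let $Q\subseteq G$ be a closed subgroup, $\cB\subseteq\cO$ an
invariant subalgebra containing $\cO^Q$, and
$\frm_Q=\{h\in\cO^Q:h(e)=0\}$.
\begin{itemize}
\item[\rm(a)] If $f\in\cB$ vanishes on $Q$, then $f\in\frm_Q\cB$.
\item[\rm(b)] If $f\in\cO$ and $(\tau_gf)|_Q\in\cB|_Q$ for all $g\in
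G$, then $f\in\cB$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $W\subseteq\cB$ be a finite dimensional invariant subspace. The
spaces $W|_{gQ^\bbC}$ form a homogeneous vector bundle $V$ over the
affine variety $G^\bbC/Q^\bbC$. It is a quotient of the trivial
bundle with fibre $W$. A section $s=\sum h_j\otimes w_j$ of the
trivial bundle, with $h_j\in\cO^Q$ and $w_j\in W$, is mapped to the
family of restrictions of $\sum h_jw_j$ to the cosets.

In (a), take $W\ni f$. Since the base is affine, the kernel bundle
has a section $s$ with value $f$ at the base point. Then $\sum
h_jw_j=0$, and so $f=\sum(h_j(e)-h_j)w_j$.

In (b), take $W$ so large that $W|_Q$ contains all $(\tau_gf)|_Q$.
Then $f$ defines a regular section of $V$. It lifts to a section $s$
of the trivial bundle, so $f=\sum h_jw_j\in\cB$.
\end{proof}

\section{The range of the criterion of antisymmetry}
We use the following case of Luna's slice theorem
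\cite[III.1]{Lu1}. Suppose that a reductive group acts on an affine
variety $Y$ and that all invariant regular functions are constant.
Then $Y$ has a unique closed orbit $X$, the stable subgroups of
points of $X$ are reductive, and there is an equivariant morphism
$Y\to X$.

\begin{lemma}\label{luna}
If the Haar measure of $G$ is not multiplicative on an invariant
subalgebra $\cA\subseteq\cO$, then $\cA\supseteq\cO^L$ for some
reductive subgroup $L\neq G^\bbC$.
\end{lemma}
\begin{proof}
We may assume that $\cA$ is finitely generated. Then it is the
coordinate ring of an affine $G^\bbC$-variety $Y$ with only constant
invariants. A fixed point of $Y$ would be an invariant character of
$\cA$, hence equal to $\mu$. So the closed orbit $X$ is not a point.
Let $\rho:Y\to X$ be equivariant, let $y\in Y$ be the evaluation at
$e$, and let $L$ be the stable subgroup of $\rho(y)$. The functions
$g\mapsto h(\rho(gy))=h(g\rho(y))$, with $h$ regular on $X$, belong
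to $\cA$ and make up $\cO^L$.
\end{proof}

\begin{theorem}\label{twist}
Let $A$ be an invariant function algebra on an arbitrary $M=G/H$.
There exist a closed subgroup $K\supseteq H$, an element
$c\in\exp(i\frz)$, and an invariant function algebra $B$ on $M$ such
that
\begin{itemize}
\item[\rm(a)] $\cA=R_c\cB$, where $\cB=B\cap\cO$;
\item[\rm(b)] $C(G/K)\subseteq B$;
\item[\rm(c)] the $K$-invariant probability measure on $Ko$ is
multiplicative on $B$.
\end{itemize}
Thus $Ko$ is a maximal set of antisymmetry for $B$. The group
$K^\bbC$ is unique up to conjugacy, and $K=G$ if and only if $\mu$
is multiplicative on $A$.
\end{theorem}
\begin{proof}
Choose a minimal reductive subgroup $L\subseteq G^\bbC$ with
$\cO^L\subseteq\cA$. It contains $H$, so $L=cK^\bbC c^{-1}$ as in
Lemma~\ref{mostow}. Put $\cB=R_c^{-1}\cA$. Then
$\cO^K\subseteq\cB\subseteq\cO^H$, which gives (a) and (b).

Suppose that (c) fails. Apply Lemma~\ref{luna} to the group $K$ and
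the algebra $\cB|_K$. We get a proper reductive subgroup $L'\subset
K^\bbC$ such that $\cB|_K$ contains all right $L'$-invariant regular
functions on $K^\bbC$. By Lemma~\ref{induce}(b),
$\cO^{L'}\subseteq\cB$. Hence $\cO^{cL'c^{-1}}\subseteq\cA$, contrary
to the choice of $L$.

Conditions (a)--(c) imply that $E_KR_c^{-1}$ is an equivariant
homomorphism of $\cA$ onto the simple algebra $\cO^K$. Its kernel is
therefore the largest proper invariant ideal of $\cA$. So $A$
determines the $G^\bbC$-variety $G^\bbC/K^\bbC$. Finally, $\mu$ is
multiplicative on $A$ if and only if it is multiplicative on $B$. By
(b) and (c), this happens exactly when $K=G$.
\end{proof}

\begin{corollary}\label{simple}
{\rm(a)} An invariant subalgebra of $\cO$ is simple if and only if
it equals $\cO^L$ for a reductive subgroup $L$.

{\rm(b)} The measure $\mu$ is multiplicative on $A$ if and only if
the closure of $R_c\cA$ is antisymmetric for every
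$c\in\exp(i\frz)$.
\end{corollary}
\begin{proof}
If $\cA$ is simple, then the projection $E_K$ is injective on $\cB$,
so $\cB=\cO^K$. In (b), the condition is necessary because $R_c$
preserves $\mu$. It is sufficient because $K=G$ when $B$ is
antisymmetric.
\end{proof}
If $M$ is commutative, then $R_c\cA=\cA$ by Schur's lemma, and (b)
is the criterion of \cite{Gi}.

\begin{theorem}\label{range}
A homogeneous space $M=G/H$ of a compact Lie group has property
{\rm(C)} if and only if the following condition holds:
\begin{itemize}
\item[\rm(N)] every proper closed subgroup of $G$ containing $H$
lies in a proper closed subgroup that is normalized by $Z$.
\end{itemize}
If {\rm(N)} fails, then {\rm(C)} fails for a finitely generated
algebra $A$ with simple $\cA$.
\end{theorem}
\begin{proof}
Assume (N), and let $A$ be an algebra on which $\mu$ is not
multiplicative. The group $K$ of Theorem~\ref{twist} is proper, so
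it lies in a proper closed subgroup $P$ normalized by $Z$. Then $c$
normalizes $P^\bbC$, and
\[
\cO^P=R_c\cO^P\subseteq R_c\cO^K\subseteq\cA.
\]
Hence $A$ is not antisymmetric.

Now suppose that (N) fails. Among the proper closed subgroups
$K\supseteq H$ that violate it, choose one of the greatest
dimension. The connected group $Z$ does not normalize $K$, so there
is $\xi\in\frz$ such that $\exp(\bbR\xi)$ does not normalize $K$.
Put $c=\exp(i\xi)$, and let $A$ be the closure of
\[
\cA=R_c\cO^K=\cO^{cK^\bbC c^{-1}}\subseteq\cO^H.
\]
This algebra is finitely generated and simple. The measure $\mu$ is
not multiplicative on $\cO^K$, hence not on $\cA$. We claim that $A$
is antisymmetric.

The inclusion $\cO^{\tH}\subseteq\cA$ gives $cK^\bbC
c^{-1}\subseteq\tH^\bbC$. By Lemma~\ref{mostow}(b), $\dim\tH>\dim
K$. If $\tH\neq G$, then the choice of $K$ implies that $\tH$ lies
in a proper closed subgroup $P$ normalized by $Z$. But then
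$K\subseteq c^{-1}P^\bbC c\cap G=P$, a contradiction. So $\tH=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be connected, and let $T_0$ be the identity component of its
centre. A proper closed subgroup $K$ with $KT_0=G$ contains $[G,G]$.
It is normal, and it is not maximal because $G/K$ is a torus. Hence
all maximal subgroups contain $T_0$.

In the semisimple group $G/T_0$, the pairs that generate a dense
subgroup form a nonempty open set \cite{Fi}. It follows that a
Hausdorff limit of proper closed subgroups of $G/T_0$ is proper, and
so is the closure of the union of a chain of them. By Zorn's lemma,
every proper closed subgroup of $G$ is normal or lies in a maximal
subgroup. Therefore (N) holds if and only if $Z$ normalizes every
maximal subgroup that contains $H$.

If one of these subgroups is not normalized by $Z$, then its
$Z$-conjugates are infinitely many maximal subgroups containing $H$.
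Conversely, let $K_n\supseteq H$ be distinct maximal subgroups. We
may assume that they converge in the Hausdorff metric to a closed
subgroup $K$, which is proper by the above. By the
Montgomery--Zippin theorem \cite{MZ}, every closed subgroup in a
sufficiently small neighbourhood of $K$ is conjugate to a subgroup
of $K$. By maximality, $K_n$ is conjugate to $K$ for large $n$.
Lemma~\ref{finite} now shows that some $K_n$ is not normalized by
$Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{circle}]
No root vanishes on $\frh$, so $Z$ is the maximal torus $T$. Let
$K\supseteq H$ be a maximal subgroup. Being $H$-invariant,
$\frk^\bbC$ is the sum of a subspace of $\frt^\bbC$ and some root
spaces. So $T$ normalizes $K^0$. Since $K^0$ is not normal in $G$,
its normalizer equals $K$. Thus $K\supseteq T$, and (N) holds.

The adjoint representation occurs in $C(M)$ with multiplicity
$\dim\frz\geq2$, so $M$ is not commutative. A circle in $T/H$ acts
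on $M$ on the right. The constants and the functions with only
positive frequencies for this action span a nontrivial antisymmetric
algebra.

For $\mathrm{SU}(3)$, the condition on the roots says that $p,q,r$
are distinct and nonzero. If two of them coincide, then
$Z\cong\mathrm U(2)$. The $Z$-conjugates of the normalizer of $T$
then generate $G$, so (N) fails. If one of them is zero, then $Z=T$
and $H$ lies in a conjugate $K$ of $\mathrm{SO}(3)$. The subalgebra
$\frk$ is maximal and is not normalized by $T$, so (N) fails again.
\end{proof}

The structure theorem for algebras on commutative spaces in
\cite[Section~4]{Gi} uses the criterion on each maximal set of
antisymmetry. This stronger property can be characterized as well.
\begin{theorem}\label{hered}
The following conditions on $M=G/H$ are equivalent:
\begin{itemize}
\item[\rm(1)] for every invariant function algebra $A$ on $M$, the
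$\tH$-invariant probability measure on $\tH o$ is multiplicative on
$A$;
\item[\rm(2)] every invariant function algebra on $M$ without
nonzero proper invariant ideals is self-conjugate;
\item[\rm(3)] $Z$ normalizes every closed subgroup of $G$ that
contains $H$;
\item[\rm(4)] at most countably many closed subgroups of $G$ contain
$H$.
\end{itemize}
\end{theorem}
\begin{proof}
Under (1), $E_{\tH}$ is an equivariant homomorphism of $\cA$ onto
its subalgebra $\cO^{\tH}$. If $\cA$ is simple, this projection is
injective, so $\cA=\cO^{\tH}$. This gives (2).

Assume (2), and let $K\supseteq H$, $\xi\in\frz$, $c=\exp(i\xi)$.
The simple algebra $R_c\cO^K$ is self-conjugate, so $cK^\bbC
c^{-1}=Q^\bbC$ for a closed subgroup $Q$. Lemma~\ref{mostow}(b)
gives (3).

Under (3), the operator $R_c$ of Theorem~\ref{twist} commutes with
$E_K$. So (b) and (c) of that theorem hold for $A$ itself. Then
$K=\tH$, and (1) follows.

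Finally, $G$ has countably many conjugacy classes of closed
subgroups \cite{Pa}, and each $Z$-conjugacy class is a single
subgroup or is uncountable. By Lemma~\ref{finite}, (3) and (4) are
equivalent.
\end{proof}
These conditions are strictly stronger than (C). In
Corollary~\ref{circle} take $G=\mathrm{Sp}(2)$, and let $n\in G$ act
on $T$ by inversion. The subgroup generated by $H$ and $n$ is one
dimensional. It is not normalized by $T$, since $tnt^{-1}n^{-1}=t^2$
for $t\in T$.

\section{Maximal ideal spaces and analytic structure}\label{spectra}
The group $G^\bbC$ acts on the characters of $\cA$ by
$g\psi=\psi\circ\tau_g^{-1}$. We identify $\cM_A$ with the set of
characters $\psi$ such that $|\psi(f)|\leq\|f\|$ for all $f\in\cA$,
and we regard points of $M$ as evaluations. For $\psi\in\cM_A$ let
$G_\psi$ be its stable subgroup in $G$, and put
\[
\alpha_\psi f(g)=(g\psi)(f),\qquad
C_\psi=\{Gg\in\cS:\ g\psi\in\cM_A\}.
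\]
Then $\alpha_\psi:\cA\to\cO$ is an equivariant homomorphism, and
$\alpha_{c\psi}=R_c\alpha_\psi$. We call $\vf\in\cM_A$ {\it minimal}
if $\alpha_\vf\cA=\cO^K$ for a closed subgroup $K\subseteq G$, which
is then $G_\vf$. Equivalently, the restriction of $A$ to the orbit
$G\vf$ is dense in $C(G\vf)$. In particular, $o$ is minimal if and
only if $A$ is self-conjugate.

Let $S(\psi)$ be the closure of the union of the supports of all
representing measures for $\psi$. Summing a suitable convex series,
we see that $S(\psi)$ is the support of one of them.

\begin{lemma}\label{strip}
Let $\psi\in\cM_A$, $\xi\in\frg$, and $\psi_z=\exp(z\xi)\psi$.
Suppose that $\psi_{ia},\psi_{ib}\in\cM_A$, where $a<b$. Then
$\psi_z\in\cM_A$ for $a\leq\im z\leq b$. For $f\in A$, the function
$\psi_z(f)$ is continuous on this strip and holomorphic in its
interior, and $S(\psi_z)$ is constant in the interior. In
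particular, $C_\psi$ is closed and convex.
\end{lemma}
\begin{proof}
For $f\in\cA$, the function $\psi_z(f)$ is a finite sum $\sum
a_je^{i\lambda_jz}$ with real $\lambda_j$. It is bounded in the
strip, and bounded by $\|f\|$ on both boundary lines. The three
lines theorem gives $\psi_z\in\cM_A$. Continuity and holomorphy pass
to uniform limits. Convexity of $C_\psi$ follows from the
description of the geodesics, and closedness is clear.

Let $z,z'$ be interior points. By Harnack's inequality, there is
$C>1$ such that $\re\psi_{z'}(f)\leq C\re\psi_z(f)$ whenever $f\in
A$ and $\re f\geq0$. Hence $C\psi_z-\psi_{z'}$ is represented by a
positive measure $\nu$. If $\eta$ represents $\psi_{z'}$, then
$(\eta+\nu)/C$ represents $\psi_z$. So $S(\psi_{z'})\subseteq
S(\psi_z)$, and equality follows by symmetry.
\end{proof}

The reduction to a centralizer in the next proof goes back to Luna
\cite{Lu2}.
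\begin{lemma}\label{half}
Let $\psi\in\cM_A$, and suppose that $\alpha_\psi\cA$ is not simple.
Then there is a $G_\psi$-fixed vector $\xi\in\frg$, not in the Lie
algebra of $G_\psi$, such that $\exp(z\xi)\psi\in\cM_A$ for $\im
z\geq0$. As $\im z\to+\infty$, these points converge to a point of
$\cM_A$ that is fixed by $G_\psi$ and by $\exp(\bbR\xi)$.
\end{lemma}
\begin{proof}
In this proof, write $H$ for $G_\psi$, and define $Z$ and $\frz$
accordingly. The subspace $\frz\cap\frh$ is central in $\frz$; let
$\frp$ be a complement to it in $\frz$, with a fixed norm. For a
finite dimensional invariant subspace $W\subseteq\cA$, give the dual
space $W'$ a $G$-invariant Hermitian norm, and put $v=\psi|_W\in
W'$. Let $\Xi_W$ be the set of unit vectors $\xi\in\frp$ such that
$\|\exp(it\xi)v\|\leq\|v\|$ for all $t\geq0$. The function
$\|\exp(it\xi)v\|^2$ is convex in $t$, so this condition just says
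that $\exp(it\xi)v$ is bounded for $t\geq0$. Thus the sets $\Xi_W$
are compact and decrease as $W$ increases.

Suppose that $\Xi_W=\emptyset$. The closed star-shaped set
$\{\xi\in\frp:\|\exp(i\xi)v\|\leq\|v\|\}$ contains no ray, so it is
compact. Since $Z^\bbC v=Z\exp(i\frp)v$, the norm attains its
minimum on $Z^\bbC v$ at some point $u$. This point is $H$-fixed.
The linear form
\[
\xi\mapsto\frac{d}{dt}\Big|_{t=0}\|\exp(it\xi)u\|^2
\]
on $\frg$ is $H$-invariant and vanishes on $\frz$, so it is zero. By
the Kempf--Ness theorem \cite{KN}, a critical point of the norm on a
$G^\bbC$-orbit can exist only if the orbit is closed. So $G^\bbC v$
is closed. The algebra generated by $\alpha_\psi W$ is its
coordinate ring, and hence is simple. The same holds for all larger
$W$. Thus $\alpha_\psi\cA$ is a directed union of simple algebras
and is simple, contrary to the assumption.

So there is a vector $\xi$ that belongs to all $\Xi_W$. For
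$f\in\cA$, the sum $(\exp(z\xi)\psi)(f)=\sum a_je^{i\lambda_jz}$ is
bounded on the positive imaginary axis, so all its exponents
$\lambda_j$ are nonnegative. By the Phragm\'en--Lindel\"of
principle, it is bounded by $\|f\|$ in the upper halfplane. As $\im
z\to+\infty$ it tends to its constant term, which defines the
required limit point.
\end{proof}

\begin{theorem}\label{chain}
Let $A$ be an invariant function algebra on an arbitrary $M$, and
let $\psi_0\in\cM_A$. There exist $k\leq\rank G$, points
$\psi_1,\dots,\psi_k\in\cM_A$, and commuting vectors
$\xi_1,\dots,\xi_{k+1}\in\frg$, with $\xi_j$ fixed by
$G_{\psi_{j-1}}$, such that
\begin{itemize}
\item[\rm(a)] for $j\leq k$, the map $z\mapsto\exp(z\xi_j)\psi_{j-1}$
is nonconstant, takes the halfplane $\im z\geq0$ into $\cM_A$, and
tends to $\psi_j$ as $\im z\to+\infty$;
\item[\rm(b)] the algebra $\alpha_{\psi_k}\cA$ is simple;
\item[\rm(c)] $\exp(z\xi_{k+1})\psi_k\in\cM_A$ for $0\leq\im
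z\leq1$, and the point $\exp(i\xi_{k+1})\psi_k$ is minimal.
\end{itemize}
In particular, minimal points exist.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{half} for as long as possible. Each new vector
$\xi_j$ is fixed by $G_{\psi_{j-1}}$ and lies outside its Lie
algebra, which contains all the earlier vectors. So these vectors
commute and are linearly independent. After $k\leq\rank G$ steps, we
reach a point $\psi_k$ that satisfies (b).

By Corollary~\ref{simple}, $\alpha_{\psi_k}\cA=\cO^L$ with $L$
reductive. The group $L$ is the stable subgroup of $\psi_k$ in
$G^\bbC$, so it preserves the closed convex set $C_{\psi_k}$. Let
$U$ be a maximal compact subgroup of $L$ containing $G_{\psi_k}$. It
fixes a point $Gc\in C_{\psi_k}$, where $c=\exp(i\xi_{k+1})$. Then
$K=cUc^{-1}\subseteq G$, and $\xi_{k+1}$ is fixed by $G_{\psi_k}$ by
(\ref{polar}). Moreover, $c\psi_k\in\cM_A$ and
$\alpha_{c\psi_k}\cA=R_c\cO^L=\cO^K$. Lemma~\ref{strip} completes
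the proof of (c).
\end{proof}

\begin{corollary}\label{discs}
If $A$ is not self-conjugate, then there is $\xi\in\frz$ such that
$z\mapsto\exp(z\xi)o$ is a nonconstant analytic map of the strip
$0<\im z<1$ into $\cM_A$. In particular, $\cM_A$ contains analytic
discs.
\end{corollary}
\begin{proof}
Take $\psi_0=o$ and $\xi=\xi_1$. If $k=0$, the map is nonconstant
because $o$ is not minimal.
\end{proof}
By (b), the kernel of $\alpha_{\psi_k}$ is the largest proper
invariant ideal of $\cA$. Hence $\mu$ is multiplicative on $A$ if
and only if the chain of halfplanes in (a), started at $o$, ends at
$\psi_k=\mu$. This is the Hilbert--Mumford criterion for an
arbitrary invariant algebra.

Call a point $q$ of a convex set $C\subseteq\cS$ {\it inner} if
every geodesic segment in $C$ that ends at $q$ can be prolonged in
$C$ beyond $q$. A nonempty convex set has inner points (cf.\
\cite{CG}). Indeed, let $N\subseteq C$ be a submanifold of the
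greatest possible dimension, and let $p\in C$. The radial vector
field centred at $p$ is tangent to $N\setminus\{p\}$, since
otherwise the cone over $N$ with vertex $p$ would contain a
submanifold of greater dimension. So all points of $N$ are inner.

\begin{theorem}\label{full}
Let $A$ be an invariant function algebra on an arbitrary $M$, without
nonzero proper invariant ideals. Then $A$ is antisymmetric if and
only if some multiplicative measure has support $M$.
\end{theorem}
\begin{proof}
The condition is sufficient because the support is a set of
antisymmetry. Conversely, let $A$ be antisymmetric. By
Corollary~\ref{simple}, $\cA=\cO^L$, where $L$ is the stable
subgroup of $o$ in $G^\bbC$. Choose an inner point $Gg$ of $C_o$,
and put $\vf=go$. Then the base point of $\cS$ is an inner point of
$C_\vf=C_og^{-1}$. Consider the closed subgroup
\[
Q=\{h\in G:\ hS(\vf)=S(\vf)\}.
\]

Suppose that $\xi\in\frg$ and $\exp(i\xi)\vf\in\cM_A$. Then
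$\exp(z\xi)\vf\in\cM_A$ for $-\varepsilon\leq\im z\leq1$, with some
$\varepsilon>0$. By Lemma~\ref{strip}, $S(\exp(t\xi)\vf)=S(\vf)$ for
real $t$. Thus
\begin{equation}\label{inq}
\exp(i\xi)\vf\in\cM_A\quad\Longrightarrow\quad\xi\in\frq.
\end{equation}

Let $l=h\exp(i\xi)$ be the polar decomposition of an element of
$gLg^{-1}$, the stable subgroup of $\vf$. Then
$\exp(i\xi)\vf=h^{-1}\vf$, so $\xi\in\frq$. Since $l$ preserves
$C_\vf$, the point $Gl=G\exp(i\xi)$ is also inner. Hence $\vf$ and
$h^{-1}\vf$ lie in the interior of one strip, and $h\in Q$ by
Lemma~\ref{strip}. This proves that $gLg^{-1}\subseteq Q^\bbC$.

Finally, write $g^{-1}=h_0\exp(i\xi_0)$ with $h_0\in G$ and
$\xi_0\in\frg$. Then $\exp(i\xi_0)\vf=h_0^{-1}o$, so $\xi_0\in\frq$
by (\ref{inq}). Therefore $L\subseteq h_0Q^\bbC h_0^{-1}$, and $A$
contains $C(G/h_0Qh_0^{-1})$. Antisymmetry forces $Q=G$, and so
$S(\vf)=M$.
\end{proof}

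\section{A criterion for arbitrary homogeneous spaces}
The assumption on ideals in Theorem~\ref{full} cannot be removed.
\begin{proposition}\label{example}
On $M=G=\mathrm U(2)$ there is an antisymmetric invariant function
algebra $A$ such that each multiplicative measure is supported on a
coset of a fixed circle subgroup.
\end{proposition}
\begin{proof}
Identify $G$ with $S^3\times\bbT$ by $g\mapsto(z,w)=(ge_1,\det
g^{-1})$. Then $h\in G$ acts by $(z,w)\mapsto(hz,w\det h^{-1})$. The
tangential Cauchy--Riemann operator
\[
\Lambda=z_2\frac{\partial}{\partial\bar z_1}
-z_1\frac{\partial}{\partial\bar z_2}
\]
on $S^3$ satisfies $\Lambda(b\circ h)=(\det h)^{-1}(\Lambda b)\circ
h$. Let $\cA$ consist of the finite sums
\[
f=\sum_{n\geq0}f_n(z)w^n,\qquad f_1=\Lambda f_0,
\]
where the $f_n$ are polynomials in $z,\bar z$. This space is
invariant, and it is an algebra by the Leibniz rule. Its closure $A$
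contains $z_1$, $z_2$, and $b+w\Lambda b$ for every $b\in
C^\infty(S^3)$.

If $f\in\cA$ is real, then $f_n=0$ for $n\geq1$, so $f=f_0$ is real
and $\Lambda f_0=0$. The fields $\Lambda$, $\bar\Lambda$,
$[\Lambda,\bar\Lambda]$ span the complexified tangent bundle of
$S^3$, so $f$ is constant. Since $\cA\cap\bar\cA$ is dense in
$A\cap\bar A$, the algebra $A$ is antisymmetric.

Let $\psi\in\cM_A$ and $a=(\psi(z_1),\psi(z_2))$; then $|a|\leq1$.
If $|a|<1$, the functions $b_j=(\bar z_j-\bar a_j)/|z-a|^2$ are
smooth on $S^3$. Since $\Lambda z_j=0$, we have
\[
\sum_{j=1}^2(z_j-a_j)(b_j+w\Lambda b_j)=1+w\Lambda1=1.
\]
Applying $\psi$ gives $0=1$. Hence $|a|=1$. A representing measure
for $\psi$ satisfies $\int z\,d\eta=a$, so it is supported on
$\{a\}\times\bbT$. This is a coset of the stable subgroup of $e_1$.
\end{proof}

In this example, the circles are tied together by the relation
$f_1=\Lambda f_0$, which involves a derivative transversal to them.
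We now show that such relations are the only further source of
antisymmetry.

Let $A$ be any invariant function algebra on $M$. Fix a minimal
point $\vf\in\cM_A$, and put $K=G_\vf$. By averaging, $\vf$ has a
$K$-invariant representing measure $\eta$. After a translation, we
may assume that $o\in\supp\eta$. Call a closed subgroup $Q\supseteq
H$ {\it admissible} if $\supp\eta\subseteq Qo$. Every admissible
subgroup contains $K$, and $\tH$ is admissible. For
$\zeta\in\frg^\bbC$ and $f\in\cO$, write $\zeta
f(x)=\frac{d}{dt}f(\exp(t\zeta)x)|_{t=0}$. For admissible $Q$, put
\[
D(Q)=\Big\{\zeta\in\frg^\bbC:\ \int\zeta f\,d\eta=0\ \text{ for all
}f\in\cA\text{ that vanish on }Qo\Big\}.
\]
This is a linear space that contains $\frq^\bbC$ and increases with
$Q$.

\begin{theorem}\label{general}
Let $A$ be an invariant function algebra on an arbitrary homogeneous
space of a compact Lie group, and let $\eta$ be as above. For an
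admissible subgroup $Q$,
\[
C(G/Q)\subseteq A\quad\Longleftrightarrow\quad D(Q)=\frq^\bbC.
\]
Hence $A$ is antisymmetric if and only if $D(Q)\neq\frq^\bbC$ for
every proper admissible subgroup $Q$.
\end{theorem}
The proof of sufficiency follows the idea of Luna's fundamental
lemma \cite{Lu1}.
\begin{proof}
Suppose that $\cO^Q\subseteq\cA$ and $\zeta\notin\frq^\bbC$. Choose
$f\in\cO^Q$ with $f(e)=0$ and $\zeta f(e)=1$. Then $f=0$ and $\zeta
f=1$ on $Qo$, so $\zeta\notin D(Q)$.

Conversely, suppose that $D(Q)=\frq^\bbC$. Since $\frg^\bbC$ is
finite dimensional, there are $f_1,\dots,f_m\in\cA$, vanishing on
$Qo$, such that
\begin{equation}\label{witness}
\int\zeta f_j\,d\eta=0\ \text{ for all }j\quad\Longrightarrow\quad
\zeta\in\frq^\bbC.
\end{equation}
Choose a finitely generated invariant subalgebra $\cA_1\subseteq\cA$
that contains $f_1,\dots,f_m$ and satisfies
$\alpha_\vf\cA_1=\cO^K$. Let $\cB$ be the algebra generated by
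$\cA_1$ and $\cO^Q$. It is invariant and finitely generated. We
shall prove that $\cB=\cA_1$.

For $f\in\cB$ put $\alpha f(g)=\int f(gx)\,d\eta(x)$. Since $Q$ is
admissible, $\alpha$ is $\cO^Q$-linear. It agrees with $\alpha_\vf$
on $\cA_1$, and $\cO^Q\subseteq\cO^K$. Hence $\alpha$ is an
equivariant homomorphism of $\cB$ onto $\cO^K$. Let $I$ be its
kernel; then $\cB=\cA_1+I$. Extend $\vf$ to $\cB$ by $\vf(f)=\alpha
f(e)$, and let $\frm\supseteq I$ be the kernel of this character.
For each $\zeta\in\frg^\bbC$, the functional
\[
d_\zeta(f)=\int\zeta f\,d\eta=\vf(\zeta f)
\]
is a point derivation of $\cB$ at $\vf$. We claim that
\begin{equation}\label{square}
I=(I\cap\cA_1)+I^2.
\end{equation}

The right-hand side $J$ is an invariant ideal of $\cB$, because
$\cB=\cA_1+I$. The quotient $I/J$ is a finitely generated module
over the simple algebra $\cB/I$, and its annihilator is invariant.
Suppose that $I\neq J$. Then this annihilator is zero, and
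Nakayama's lemma gives $I\neq J+\frm I$. So there is a nonzero
linear functional $\ell$ on $\cB$ that vanishes on $\cA_1+\frm I$.
For $a,a'\in\cA_1$ and $u,u'\in I$,
\[
\ell\big((a+u)(a'+u')\big)=\vf(a)\ell(u')+\vf(a')\ell(u).
\]
Thus $\ell$ is a point derivation at $\vf$. It does not vanish on
$\cO^Q$, since $\cA_1$ and $\cO^Q$ generate $\cB$. Its restriction
to $\cO^Q$ is therefore a nonzero tangent vector to $G^\bbC/Q^\bbC$
at the base point. So $\ell=d_\zeta$ on $\cO^Q$ for some
$\zeta\notin\frq^\bbC$.

The derivation $\ell-d_\zeta$ vanishes on $\cO^Q$, hence on
$\frm_Q\cB$. By Lemma~\ref{induce}(a), this ideal contains all the
$f_j$. So $d_\zeta(f_j)=\ell(f_j)=0$ for all $j$, which contradicts
(\ref{witness}). This proves (\ref{square}).

By (\ref{square}), $I^n\subseteq\cA_1+I^{n+1}$, and so
$\cB=\cA_1+I^n$ for all $n$. By Krull's theorem, the invariant ideal
$\bigcap_nI^n$ is annihilated by $1-u$ for some $u\in I$. It is then
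annihilated by the $G$-average of $1-u$, which equals $1$. Hence
$\bigcap_nI^n=0$. Each isotypic component of $\cB$ is finite
dimensional, so it meets $I^n$ trivially for large $n$. It therefore
lies in $\cA_1$. Thus $\cB=\cA_1$, and $\cO^Q\subseteq\cA$.

The last assertion follows from (\ref{tildeH}), because $\tH$ is
admissible.
\end{proof}

\begin{corollary}
Let $Q_0$ be the smallest admissible subgroup. Let $Q_{j+1}$ be the
closed subgroup generated by $Q_j$ and all $\exp\xi$, where $\xi$ is
the real or imaginary part of a vector in $D(Q_j)$. Then $Q_j=\tH$
for $j\geq\dim M$. In particular, $A$ is antisymmetric if and only
if $Q_{\dim M}=G$.
\end{corollary}
\begin{proof}
We have $Q_0\subseteq\tH$. If $Q_j\subseteq\tH$, then
$D(Q_j)\subseteq D(\tH)=\tilde\frh^\bbC$, and so
$Q_{j+1}\subseteq\tH$. The dimension of $Q_j$ increases strictly
until $D(Q_j)=\frq_j^\bbC$. At that step, Theorem~\ref{general} and
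(\ref{tildeH}) give $Q_j\supseteq\tH$.
\end{proof}

If $\mu$ is multiplicative on $A$, then $\eta=\mu$ and $Q_0=G$. In
Proposition~\ref{example}, one can take for $\eta$ the Haar measure
of the circle $\{e_1\}\times\bbT$. Then $Q_0$ is this circle, the
space $D(Q_0)$ contains a vector that induces $\Lambda$ at $e_1$,
and $Q_1=G$. We have not determined which antisymmetric algebras
with nontrivial invariant ideals have a multiplicative measure of
full support.

\end{document}
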